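# Tilted Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find a supersymmetric bulk phase of the D1-D5 system that, in an open range of charges, has more entropy than the BMPV black hole, the black ring, and the black hole surrounded by a supertube. It arises from an R-symmetry rotation in the Neveu–Schwarz sector, and it interpolates continuously between the last two configurations. We also determine the charges of all Gibbons–Hawking solutions whose entropy is stationary under the exchange of charge, allowing any number of horizons and smooth centers. This gives a sharp entropy bound for these solutions and for all two-center solutions. Where the new phase dominates, it saturates the bound and has strictly more entropy than any of them.

## 1 Introduction and summary

Outside the Cardy regime, the entropy of a two-dimensional CFT is not fixed by its central charge, and the dominant bulk configuration need not be the simplest black hole. The BPS sector of the D1-D5 system is a good place to study this, because many of the competing solutions are known explicitly.

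Let the central charge be $6N$. We fix the momentum $N_p$ and the integer-normalized R-charge $J_L$, and leave $J_R$ free. Working at leading order in large $N$, we write

$$
S=2\pi Ns,\quad p=\frac{N_p}{N},\quad j=\frac{J_L}{N},\quad u=p,\quad v=1+p-j,\quad \Delta=p-\frac{j^2}{4}. \tag{1.1}
$$

Spectral flow and $J_L\to-J_L$ bring any charges to the *fundamental region* $0\le j\le1$, where we take $p>0$. The reflection $j\to 2-j$ at fixed $\Delta$ exchanges $u$ and $v$.

The BMPV black hole [2] has $s=\sqrt\Delta$. Bena, Chowdhury, de Boer, El-Showk and Shigemori [1] showed that in the wedge $2p<j<1+p$ the orbifold CFT has the larger entropy $s=\sqrt{uv}$. In the bulk they found a black hole surrounded by a supertube, with

$$
s_{\rm old}=\sqrt u\,\bigl(1-\sqrt{1-v}\bigr)\qquad (j\le1), \tag{1.2}
$$

and its mirror image, a black ring, for $j\ge1$. At $j=1$ their phase diagram jumps from one configuration to the other. They obtained (1.2) at $J_R=J_L-2N_p$, and noted that freeing $J_R$ gives somewhat more entropy. Their search was partly numerical and assumed two centers, one of them smooth. They left open whether more horizons, more centers or less symmetry could do better.

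Chowdhury [3] later found that a fourth dipole charge only lowers the entropy. Other multi-center solutions have been compared with BMPV in flat space [4], and index saddles for rings and lenses have been constructed [5]. There has also been much progress on non-supersymmetric phases in $AdS_3\times S^3$ [6]. To our knowledge, the configurations of [1] remain the most entropic BPS solutions proposed in this regime.

The purpose of this paper is to go beyond them. We have three results.

**A new phase.** For $0<\epsilon<\frac13$ and $0\le\alpha\le\pi$ there is a regular BPS solution, the *tilted black hole*, with

$$
u+v=\epsilon(3-4\epsilon),\qquad 1-j=\epsilon(1-2\epsilon)\cos\alpha,\qquad s_{\rm tilt}^2=\epsilon^3(1-2\epsilon). \tag{1.3}
$$

We denote the set of these charges by $\mathcal T$.

**A sharp bound.** Consider the multi-center solutions specified in section 3.1. Call one an *equilibrium* if its entropy is stationary under the exchange of continuous charges among its centers. Every equilibrium, and every two-center solution whether in equilibrium or not, has $s\le s_*$. In the fundamental region,

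$$
s_*^2=\begin{cases}\max\{\Delta,\ s_{\rm tilt}^2\}&\text{in }\mathcal T,\\[2pt] \max\{\Delta,\ (1-y)^2p-\tfrac14(j-p-y^2)^2\}&\text{outside }\mathcal T.\end{cases} \tag{1.4}
$$

Here $y$ is the largest real root of $y^3-(j+p)y+2p$, and the entry containing it is omitted unless $\sqrt p<y<1$. That entry is the supertube branch of [1] with $J_R$ optimized. The bound also holds for rotated images of these solutions, and with those included it is attained at all charges.

**Strict dominance.** In the open subset of $\mathcal T$ given by

$$
(1-2\epsilon)(4\epsilon-1-4\epsilon^3)<(1-j)^2<\epsilon^2(1-2\epsilon)^2, \tag{1.5}
$$

the tilted black hole has strictly more entropy than every unrotated solution covered by the bound. This includes all the bulk configurations of [1], for any $J_R$.

On the line $j=1$ the values of $s$ compare as follows.

| | eq. (1.2) | $J_R$ optimized | tilted |
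|---|---|---|---|
| $p\to0$ | $\frac12p^{3/2}$ | $\frac12p^{3/2}$ | $(2p/3)^{3/2}\approx0.544\,p^{3/2}$ |
| $p=\frac14$ | $\frac{2-\sqrt3}{4}\approx0.0670$ | $\approx0.0842$ | $\frac1{8\sqrt2}\approx0.0884$ |

The rotation we use is a known way of generating horizonless solutions [7]. The idea that symmetry descendants of a black hole can beat the black holes with the same charges appears in the revolving black holes of [8]. What is new here is that this mechanism changes the D1-D5 phase diagram, together with the classification of equilibria and the bound.

In section 2 we show from the CFT that (1.2) must miss states. In section 3 we construct the new phase and derive the bound. Section 4 discusses the phase diagram and what remains open. The appendices contain the causality check and the inequalities used in section 3.

## 2 CFT analysis

Let $\Omega(N_p,J_L)$ count the states that are Ramond ground states on the right. The left-moving $SU(2)$ current algebra has level $N$, so a state $\Psi$ of charge $J_L$ satisfies

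$$
\|J^+_{-1}\Psi\|^2=\|J^-_{1}\Psi\|^2+(N-J_L)\|\Psi\|^2 .
$$

Thus $J^+_{-1}$ is injective for $J_L<N$. It commutes with the right-moving supercharges, so at any value of the moduli

$$
\Omega(N_p+1,J_L+2)\ge\Omega(N_p,J_L)\qquad(J_L<N). \tag{2.1}
$$

After flowing the left-movers to the NS sector, $J^+_{-1}$ becomes a generator of the global $SU(2)_L$, and the charges become

$$
L_0^{NS}=\tfrac N2(u+v),\qquad J_L^{NS}=N(j-1). \tag{2.2}
$$

So (2.1) says that at fixed $u+v$ the entropy cannot decrease as $j$ approaches 1.

The orbifold entropy $\sqrt{uv}$ has this property, but (1.2) does not. At $u=v=1-y^2$,

$$
(\partial_u-\partial_v)\,s_{\rm old}=-\frac{1-y}{2y\sqrt u}<0 .
$$

If the configurations of [1] represent BPS states, their descendants must therefore outnumber them near $j=1$.

## 3 Supergravity analysis

### 3.1 Multi-centered solutions

The solutions of [9] are specified by eight harmonic functions $(V,K^I,L_I,M)$ on $\mathbb R^3$. We follow the conventions of [1], writing $M$ for their $\tilde M$. The six-dimensional metric is

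$$
ds^2=-\frac{2(dz+\mathcal B)}{\sqrt{Z_1Z_2}}\Bigl[dx^0+\mu(d\psi+\mathcal A)+\omega-\tfrac12Z_3(dz+\mathcal B)\Bigr]+\sqrt{Z_1Z_2}\,ds_4^2 , \tag{3.1}
$$

where $z$ and $\psi$ have period $4\pi$, and

$$
\begin{gathered}
ds_4^2=V^{-1}(d\psi+\mathcal A)^2+V\,d\vec x^{\,2},\qquad \mathcal B=\frac{K^3}{V}(d\psi+\mathcal A)+\xi,\\
Z_1=L_1+\frac{K^2K^3}{V}\ \text{ (and cyclic)},\qquad \mu=\frac M2+\frac{K^IL_I}{2V}+\frac{K^1K^2K^3}{V^2},\\
*d\mathcal A=dV,\qquad *d\xi=-dK^3,\qquad *d\omega=\tfrac12(VdM-MdV+K^IdL_I-L_IdK^I).
\end{gathered}
$$

It is convenient to group the harmonic functions into the electric and magnetic vectors familiar from $\mathcal N=4$ dyons. For two-component vectors, set $e\cdot e'=\frac12(e_1e_2'+e_2e_1')$, $e^2=e\cdot e$ and $|e|=\sqrt{e^2}$. If all components are non-negative, then $e\cdot e'\ge|e||e'|$. For triples $X=(X_F,X_G,X_W)$, with $X_G$ such a vector, set

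$$
X\cdot X'=X_G\cdot X'_G+\tfrac12(X_FX'_W+X_WX'_F).
$$

Now define

$$
P=\bigl(V,(K^1,K^2),L_3\bigr),\qquad Q=\bigl(K^3,-(L_2,L_1),-M\bigr),\qquad X(t)=P+tQ .
$$

Substitution gives

$$
\begin{gathered}
\mathcal Z\equiv(VZ_2,VZ_1)=Q_FP_G-P_FQ_G,\qquad \|\partial_z+t\partial_\psi\|^2=X(t)^2/|\mathcal Z|,\\
D\equiv Z_1Z_2Z_3V-\mu^2V^2=P^2Q^2-(P\cdot Q)^2 .
\end{gathered}\tag{3.2}
$$

Spectral flow [10] is $P\to P+tQ$. One gauge transformation adds a multiple of $P$ to $Q$. The other two act on both $P$ and $Q$ by the isometry

$$
X\to(X_F,\ X_G+gX_F,\ X_W-2g\cdot X_G-g^2X_F). \tag{3.3}
$$

In the gauge where the total $K^3$ charge vanishes, $AdS_3\times S^3$ asymptotics means

$$
X(t)=(0,0,1)+\sum_i\frac{X_i(t)}{r_i},\qquad F_i(t)\equiv X_{i,F}(t)=n_i+k_it,\qquad\sum_iF_i=1 . \tag{3.4}
$$

The dictionary of [1] then reads $\mathcal Z\simeq(N_5,N_1)/r^2$ at infinity, $N=N_1N_5$, and

$$
\Bigl(\sum_iX_i(t)\Bigr)^2=Nf(t),\qquad f(t)=p-jt+t^2 . \tag{3.5}
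$$

Note that $u=f(0)$, $v=f(1)$ and $\Delta=\min f$.

We call a solution with finitely many centers *admissible* if it satisfies three conditions.

1. The Kaluza–Klein charges $(n_i,k_i)$ of each center are integers, not both zero.
2. Each center is either a horizon, with $D_i>0$ and entropy $2\pi\sqrt{D_i}$, or smooth, with $X_i(t)=F_i(t)\,(1,\tau_i,-\tau_i^2)$. The smooth centers include supertubes and orbifold points.
3. The bubble equations hold. Away from the centers, both components of $\mathcal Z$ are positive and $X(t)^2\ge0$ for all real $t$.

By (3.2), the last inequality is necessary for the absence of closed timelike curves. We allow $V$ to change sign and the centers to be non-collinear. All charges other than $n_i,k_i$ are treated as continuous, as is appropriate for large $N_1,N_5$. Integer shifts of $t$ and the reflection $(K^I,M)\to-(K^I,M)$ preserve admissibility.

### 3.2 The BMPV plus supertube system

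In the notation $\{n,k^I,l_I,m\}$ of [1], take the constants $\{0,0,(0,0,1),-1\}$ and the charges

$$
\begin{aligned}
\Gamma_{\rm BH}&=\{1,\ 0,\ (\epsilon N_1,\epsilon N_5,N(a^2+b^2)),\ 2N\epsilon a\},\\
\Gamma_{\rm tube}&=\{0,\ (0,0,1),\ (yN_1,yN_5,0),\ Ny^2\},\qquad y=1-\epsilon .
\end{aligned}\tag{3.6}
$$

In the gauge (3.4) these centers have $F=1-t$ and $F=t$. The total charges, entropy and separation $R$ are

$$
u=a^2+b^2,\qquad v=\epsilon(2-\epsilon-2a),\qquad s=\epsilon b,\qquad R=J_R=N(y^2-a^2-b^2). \tag{3.7}
$$

We call this the *tube solution* $(\epsilon,a,b)$. Appendix A shows that it is regular whenever $0<\epsilon<1$, $b>0$ and $a^2+b^2<y^2$. Setting $a=0$ gives (1.2).

At fixed charges the entropy depends only on $y$:

$$
s^2=\mathcal D(y)\equiv(1-y)^2p-\tfrac14(j-p-y^2)^2,\qquad \mathcal D'(y)=-y^3+(j+p)y-2p .
$$

Let $c=y-a$. Then $\mathcal D'=0$ is equivalent to $b^2=ac$. The stationary tube solutions are therefore labelled by positive numbers with $\epsilon+a+c=1$, and they have

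$$
\begin{gathered}
u=a(a+c),\qquad v=\epsilon(\epsilon+2c),\qquad j=2a+yc,\qquad s^2=\epsilon^2ac,\\
s^2-\Delta=\tfrac14yc\,\bigl[y^2-a(1+3\epsilon)\bigr],\qquad \mathcal D''=2(a-y^2).
\end{gathered}\tag{3.8}
$$

### 3.3 Tilting the black hole

Pass to the NS frame with $\hat\psi=\psi-z/2$. The solution keeps the form (3.1), with $P$ replaced by $X(\frac12)$ [10]. If $r$ and $\tilde r$ are the distances to the black hole and the tube, the new Gibbons–Hawking function is $\frac12(1/r+1/\tilde r)$. The base is thus Eguchi–Hanson space. Writing $r,\tilde r=\frac R2(\lambda\mp\cos\gamma)$ and $\varsigma=d\phi+\cos\gamma\,d\hat\psi$, we have

$$
\begin{gathered}
d\hat s_4^2=\frac R2\Bigl[\frac{\lambda\,d\lambda^2}{\lambda^2-1}+\lambda(d\gamma^2+\sin^2\!\gamma\,d\hat\psi^2)+\frac{\lambda^2-1}{\lambda}\varsigma^2\Bigr],\qquad\hat{\mathcal B}=-\frac{2\varsigma}{\lambda},\\
\frac{\hat Z_1}{N_1}=\frac{\hat Z_2}{N_5}=\frac2R\Bigl[\frac{2\epsilon}{\lambda-\cos\gamma}+\frac{1-2\epsilon}{\lambda}\Bigr].
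\end{gathered}\tag{3.9}
$$

The black hole sits at the north pole of the bolt $\lambda=1$.

The base and $\hat{\mathcal B}$ are invariant under the tri-holomorphic $SU(2)$ that rotates the sphere $(\gamma,\hat\psi)$ and preserves $\varsigma$. This action commutes with the identification $(z,\hat\psi)\sim(z+4\pi,\hat\psi-2\pi)$, because a $2\pi$ shift of $\hat\psi$ is central in $SU(2)$. We may therefore rotate all the fields by an angle $\alpha$. In the warp factors this replaces

$$
\cos\gamma\ \to\ \cos\alpha\cos\gamma+\sin\alpha\sin\gamma\cos(\psi-z/2). \tag{3.10}
$$

The rotation is a diffeomorphism, so the result is a regular BPS solution with the same horizon area. At infinity it is a global $SU(2)_L$ transformation of the NS sector, so it changes the state. It fixes $L_0^{NS}$ and rotates the R-charge vector, which initially points along the third axis. By (2.2), $u+v$ is unchanged and $1-j$ is multiplied by $\cos\alpha$.

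Applying this rotation to the solution (3.8) with

$$
a=\epsilon,\qquad c=1-2\epsilon \tag{3.11}
$$

gives (1.3). At $\alpha=\pi$ the horizon has moved to the center with $n=0$, so in the Ramond frame it is a black ring. At intermediate angles neither $\partial_z$ nor $\partial_\psi$ is a symmetry, which is why a search within the ansatz of section 3.1 does not find these solutions.

### 3.4 Entropy maximization

Fix charges $(u,v)$ in the fundamental region. A *trial point* is a triple $(\epsilon,a,b)$ with $0\le\epsilon\le1$, $b\ge0$ and $a^2+b^2\le(1-\epsilon)^2$, whose charges $(u',v')$, computed from (3.7), obey

$$
u'\le u,\qquad u'+v'\le u+v. \tag{3.12}
$$

The trial points form a compact set. Let $s_2>0$ be the maximum of $\epsilon b$ on it, and define

$$
s_*^2=\max\{\Delta,s_2^2\}. \tag{3.13}
$$

We now show that this equals (1.4).

Let $f_{\rm tr}$ be the polynomial (3.5) of a trial point, and $\Delta'$ its minimum. By (3.12), the linear function $f-f_{\rm tr}$ is non-negative at $t=0$ and $t=\frac12$. The minimum of $f$ lies between these points, so

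$$
\Delta\ge\Delta'. \tag{3.14}
$$

Suppose that $s_2^2>\Delta$, and consider a maximizer. On the boundary $a^2+b^2=y^2$ one finds $\Delta'-\epsilon^2b^2=2\epsilon y^2(y-a)\ge0$. By (3.14) the maximizer is not on this boundary, so $\epsilon,b,c>0$.

The differentials $du'$ and $dv'$ are then independent, and the Kuhn–Tucker conditions give $d(\epsilon b)=\lambda_1du'+\lambda_2dv'$ with $\lambda_1\ge\lambda_2\ge0$. In components,

$$
\epsilon=2\lambda_1b,\qquad\lambda_1a=\lambda_2\epsilon,\qquad b=2\lambda_2c .
$$

Hence $b^2=ac$ and $0<a\le\epsilon$. The second constraint in (3.12) is saturated, and so is the first unless $a=\epsilon$. Since $s_2^2>\Delta'$, (3.8) also gives

$$
y^2>a(1+3\epsilon). \tag{3.15}
$$

This leaves two possibilities.

- If $a=\epsilon$, then (3.15) gives $\epsilon<(\sqrt{17}-3)/4<\frac13$. The charges lie in $\mathcal T$, and the maximizer is (3.11).
- If $a<\epsilon$, the maximizer has exactly the charges $(u,v)$, and $\mathcal D''<0$ by (3.15). The cubic $\mathcal D'$ has a negative root, so a positive local maximum of $\mathcal D$ must be its largest root.

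This proves (1.4) outside $\mathcal T$.

Now let the charges lie in $\mathcal T$, so that $u+v=\epsilon_0(3-4\epsilon_0)<\frac59$. A maximizer with $\epsilon\ge\frac13$ would have, by (3.8) and (3.15),

$$
u+v=1-y^2-a(3\epsilon-1)\ge1-\frac{6\epsilon y^2}{1+3\epsilon}\ge\frac59,
$$

where we used $\epsilon y^2\le\frac4{27}$. So $\epsilon<\frac13$. From (3.7),

$$
\epsilon^2b^2=\epsilon^2\bigl[u+v-2\epsilon(1-\epsilon)-(a-\epsilon)^2\bigr].
$$

For $0<\epsilon<\frac13$ this has its unique maximum at $a=\epsilon=\epsilon_0$. This proves (1.4) in $\mathcal T$, and shows that the maximizer there is unique when $s_2^2>\Delta$. In every case $s_*$ is attained by a BMPV black hole, a tube solution or a tilted black hole.

### 3.5 Equilibria with any number of centers

An admissible solution with at least one horizon is an *equilibrium* if $\sum_i\sqrt{D_i}$ is stationary under all variations that preserve $\sum_iX_i$, each $F_i$, and the type of each center. These conditions can be solved in closed form.

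For a horizon with charges $(P,Q)$, let $\sigma=\sqrt D$. Then $d\sigma=U\cdot dP+Y\cdot dQ$, where

$$
\sigma U=Q^2P-(P\cdot Q)Q,\qquad\sigma Y=P^2Q-(P\cdot Q)P .
$$

It follows that

$$
\sigma P=P^2U+(P\cdot Q)Y,\qquad\sigma Q=(P\cdot Q)U+Q^2Y,\qquad Y^2=P^2 . \tag{3.16}
$$

Since $dP_F=dQ_F=0$, only the $F$ and $G$ components of $U$ and $Y$ enter $d\sigma$. Stationarity requires these components to be the same for all horizons. At each smooth center, varying $\tau_i$ gives

$$
n_iU_G+k_iY_G=(n_iU_F+k_iY_F)\,\tau_i . \tag{3.17}
$$

By (3.16), $U_F$ and $Y_F$ do not both vanish. We change frame as follows.

- If $U_F\ne0$, replace $(P,Q)$ by $\eta\,(P+t_*Q,\,Q)$, with $t_*=Y_F/U_F$ and $\eta=\operatorname{sign}U_F$.
- If $U_F=0$, replace $(P,Q)$ by $\operatorname{sign}(Y_F)\,(Q,-P)$, and set $\eta=0$.

Both changes preserve $\mathcal Z$, the $D_i$ and the inequality $P^2\ge0$. After a further transformation (3.3), we have

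$$
U_F=\beta>0,\qquad U_G=0,\qquad Y_F=0,\qquad Y_G=-\beta\nu
$$

for some vector $\nu$. Denote the $F$ components of $(P_i,Q_i)$ in this frame by $(w_i,k_i)$. Then $\sum_iw_i=\eta$, and the constant term of $P$ is $(0,0,\eta)$.

At a horizon, the last equation of (3.16) gives $P_i^2=\beta^2\nu^2>0$. The $F$ components give $\sigma_iw_i=\beta P_i^2$ and $\sigma_ik_i=\beta P_i\cdot Q_i$. Hence $w_i>0$, and

$$
\sigma_i=\frac{\beta^3\nu^2}{w_i},\qquad P_i\cdot Q_i=\frac{\beta^2\nu^2k_i}{w_i},\qquad Q_i^2=\frac{\beta^2\nu^2(\beta^2+k_i^2)}{w_i^2}.
$$

The $G$ components of the charges now follow from (3.16), and the $W$ components from these inner products.

At a smooth center, (3.17) reads $w_i\tau_i=-k_i\nu$, which forces $w_i\neq0$. Setting $\beta_i=\beta$ at horizons and $\beta_i=0$ at smooth centers, we obtain in both cases

$$
P_i=\Bigl(w_i,\ -k_i\nu,\ \nu^2\frac{\beta_i^2-k_i^2}{w_i}\Bigr),\qquad
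Q_i=\Bigl(k_i,\ -\nu\frac{\beta_i^2+k_i^2}{w_i},\ -\nu^2k_i\frac{\beta_i^2+k_i^2}{w_i^2}\Bigr). \tag{3.18}
$$

The key step is that the harmonic functions built from (3.18) satisfy the factorization

$$
P^2+\nu\cdot\mathcal Z=\Bigl(\sum_i\frac{w_i}{r_i}\Bigr)\Bigl(\eta+2\nu^2\sum_i\frac{\beta_i^2}{w_ir_i}\Bigr). \tag{3.19}
$$

Near a horizon $\mathcal Z\simeq\beta^2\nu/r_i^2$, so $\nu$ has positive components. Admissibility then makes the left side of (3.19) positive everywhere away from the centers. Both factors on the right are positive near a horizon, and the complement of the centers is connected, so both are positive everywhere.

It follows that **every $w_i$ is positive**, including those of the smooth centers. Hence $\eta=1$, the $k_i$ are the original integers, and

$$
w_i=n_i+k_it_*>0,\qquad\sum_iw_i=1. \tag{3.20}
$$

An equilibrium is thus never ambipolar in the frame selected by its own chemical potential $t_*$.

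To write its charges, define

$$
\begin{gathered}
A=\sum_i\frac{k_i^2}{w_i},\qquad B=\sum_{\rm horizons}\frac1{w_i},\qquad\kappa=\frac1{A+\beta^2B},\qquad\rho=\kappa\beta^2B,\\
\pi_i=\kappa\,\frac{k_i^2+\beta_i^2}{w_i},\qquad\theta=\sum_i\pi_i\frac{\kappa k_i}{w_i},
\end{gathered}
$$

so that $\sum_i\pi_i=1$. Summing (3.18) gives $\nu=\kappa(N_5,N_1)$ and

$$
f(t)=(2\rho-1)\kappa-\theta\,(t-t_*)+(t-t_*)^2,\qquad s^2=\frac{\rho^3\kappa}{B}. \tag{3.21}
$$

### 3.6 The entropy bound

A single center has $s^2=\Delta$. For every other equilibrium, Appendix B uses (3.20) and (3.21) to exhibit a trial point with the same entropy. Hence $s\le s_*$.

Appendix C shows that a two-center solution with $s>0$ either has $s^2\le\Delta$, or has no more entropy than some equilibrium with the same charges. So the bound holds for all admissible two-center solutions as well.

Each trial point of Appendix B has either $u'+v'<u+v$ or $u'=u$. The region (1.5) is the part of $\mathcal T$ where $0<\alpha<\pi$ and $s^2_{\rm tilt}>\Delta$. There the unique maximizer (3.11) has $u'+v'=u+v$ and $u'<u$. It differs from all these trial points, which proves strict dominance.

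Finally, consider an $SU(2)_L$ rotation in any Ramond or NS frame $t_1\in\frac12\mathbb Z$. It replaces $f(t)$ by a convex combination of $f(t)$ and $f(2t_1-t)$. This cannot lower the minimum of $f$ over $\mathbb Z$, nor its minimum over $\mathbb Z+\frac12$. In the fundamental region these minima are $u$ and $\frac12(u+v)-\frac14$. By (3.12)–(3.14), $s_*$ is non-decreasing in both, so the rotated solutions also obey the bound.

## 4 Discussion

### 4.1 The phase diagram

Increase $j$ at a fixed small value of $u+v$. The supertube phase persists until $1-j=\epsilon(1-2\epsilon)$. The horizon then slides along the Eguchi–Hanson bolt at constant entropy, and reaches the opposite pole as a black ring. The jump at $j=1$ is replaced by a phase of finite width.

The BMPV region also shrinks. At $j=1$ the tilted black hole dominates as long as $4\epsilon^3>4\epsilon-1$. This extends to $p\approx0.2590$, whereas (1.2) meets the BMPV entropy at $p\approx0.2548$. The supertube, tilted and BMPV phases meet at

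$$
\epsilon=\frac{\sqrt{17}-3}{4},\qquad p=\epsilon(1-\epsilon),\qquad j=5-\sqrt{17}.
$$

The gap to the orbifold entropy narrows but remains. The solutions (3.8) have

$$
\frac{s^2}{uv}=\frac{\epsilon c}{(\epsilon+2c)(a+c)}<1,
$$

and tilting only increases $uv$. Since also $uv-\Delta=(j/2-p)^2$, we have $s_*<\sqrt{uv}$ throughout the wedge. No equilibrium, however many horizons and bubbles it has, accounts for the orbifold entropy. This supports the conclusion of [1] that some orbifold states are lifted.

### 4.2 Future directions

We have not shown that $s_*$ is the full strong-coupling entropy. With three or more centers the bound covers only equilibria, and we have not excluded a larger supremum at the boundary of the space of admissible solutions. The bound also does not cover singular zero-area centers, dependence on the internal four-manifold, or symmetry breaking other than by rotation. Removing these restrictions would amount to a Penrose-type inequality for BPS solutions in $AdS_3\times S^3$, for which (1.4) is the natural candidate.

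It would also be interesting to derive the simple expression (1.3) from the pattern of lifting in the deformed CFT.

## A Regularity of the tube solutions

The first center of (3.6) is a BMPV horizon of positive area. The second is a supertube with unit Kaluza–Klein dipole and $m=l_1l_2$. Such a center is smooth in six dimensions when the bubble equation holds [11], and that equation gives the separation in (3.7). The $Z_I$ are positive. It remains to check $D>|\omega|^2$, which makes $x^0$ a time function [9].

Rescale so that $N_1=N_5=1$ and $R=y^2-u$. Define

$$
\Sigma=r+\tilde r+R,\qquad\chi=R+r-\tilde r,\qquad\Pi=\chi\,[\tilde r^2-(R-r)^2].
$$

The one-form that vanishes on the axis is $\omega=\pm\Pi\,d\phi/(4Rr\tilde r)$. By Heron's formula, the squared distance to the axis is $\Sigma\Pi/4R^2$. Therefore

$$
r^2|\omega|^2=\frac{\Pi}{4\tilde r^2\Sigma},\qquad r^2D=\Bigl(\frac\epsilon r+\frac y{\tilde r}\Bigr)^2(r+u)-\Bigl(\frac{\epsilon a}{r}+\frac{u+\chi/2}{\tilde r}\Bigr)^2 .
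$$

Using $\chi^2+\Pi/\Sigma=4Rr\chi/\Sigma$, we find

$$
r^2(D-|\omega|^2)=\frac{\epsilon^2(r+b^2)}{r^2}+\frac{2\epsilon\,[\,y(r+u)-a(u+\chi/2)\,]}{r\tilde r}+\frac1{\tilde r}\Bigl(u+\frac{2Rr}{\Sigma}\Bigr).
$$

Every term is positive, because $|a|<y$ and $0\le\chi\le2r$.

## B Trial points for all equilibria

Consider an equilibrium with at least two centers. Then $0<w_i<1$, so no $k_i$ vanishes and $t_*\notin\mathbb Z$. Let $d=\frac12\sum_i|k_i|$, which is a positive integer, and let $c=1-\rho=\kappa A$. Primes denote the parameters of the trial point.

Using $t_*k_i=w_i-n_i$ in (3.21) gives

$$
u=\kappa\Bigl[2\rho+\frac{\rho T}{c}+\sum_i\pi_i\Bigl(T-\frac{n_i}{w_i}\Bigr)\Bigr],\qquad T\equiv t_*^2A=\sum_i\frac{n_i^2}{w_i}-1. \tag{B.1}
$$

Call the solution *flat* if only one $n_i$ is nonzero, say $n_0=1$. In that case set $q=1-w_0$ and $\rho_0=\kappa\beta_0^2/w_0$. Then $t_*=\pm q/d$, $T=q/(1-q)$, $A=d^2/[q(1-q)]$, and

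$$
u=\kappa\,\bigl[2\rho+\rho T/c+\rho T-\rho_0/w_0\bigr]. \tag{B.2}
$$

If in addition center 0 is the only horizon, then $B=1/(1-q)$ and $\theta=\pm c\,[c(1-q)-q]/d$. With $\epsilon=\rho(1-q)$, $a=\rho q$ and $y=a+c$, we obtain

$$
u=\frac{ay}{d^2},\qquad j=\pm\frac{2a+yc}{d},\qquad s^2=\frac{\epsilon^2ac}{d^2}. \tag{B.3}
$$

### B.1 The case $d=1$

There are exactly two centers. After an integer shift and possibly a reflection, a horizon has $F_0=1-t$, the other center has $F_1=t$, and $t_*=q$.

*One horizon.* This is the solution (3.8), which has $0<j<2$. If $j\le1$, it is its own trial point.

If $j>1$, its charges in the fundamental region are $(v,u)$, and $v<u$ implies $a>\epsilon$. Take $(\epsilon',a',b')=(\sqrt{\epsilon a},\,\epsilon,\,\sqrt{\epsilon c})$. Then $\epsilon'b'=s$ and $u'=\epsilon(\epsilon+c)<v$. Also $u'<(1-\epsilon')^2$, because $1-\epsilon'>\epsilon+c$. Finally,

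$$
u+v-u'-v'=(a-\sqrt{\epsilon a})^2+c\,(\sqrt a-\sqrt\epsilon)^2>0 .
$$

*Two horizons.* By reflection we may take $q\le\frac12$. Here $\kappa=cq(1-q)$ and $\rho_0=\rho q$, so

$$
u=2\rho\kappa+\rho q^2,\qquad v=2\rho\kappa+\rho(1-q)^2,\qquad s^2=\rho^3cq^2(1-q)^2 .
$$

These charges are in the fundamental region. Take $(\epsilon',a',b')=(\rho(1-q)\sqrt q,\ \rho q,\ \sqrt{\rho qc})$. Then $\epsilon'b'=s$, and

$$
u'=a'(a'+c)=u-\rho\kappa,\qquad a'+c<1-\epsilon' .
$$

The condition $u'+v'<u+v$ becomes

$$
\sqrt q\,\bigl[2-\rho(1-q)\sqrt q-2\rho q\bigr]<3(1-\rho)q+1-q .
$$

Both sides are linear in $\rho$. At $\rho=0$ the condition is $2\sqrt q<1+2q$, and at $\rho=1$ it is $\sqrt q\,(2-\sqrt q)<1$. Both hold.

### B.2 A black hole and tubes with $d\ge2$

From now on we put the charges in the fundamental region. Suppose that the solution is flat and center 0 is its only horizon. Then (B.3) holds with the upper sign.

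The point $(\epsilon,\ a/d,\ \sqrt{ac}/d)$ has the same entropy, and $u'=u<y^2$. It is a trial point because

$$
v-v'=y\,(1-1/d)(y-a/d)>0 .
$$

### B.3 All remaining cases

Here $d\ge2$, and the solution is either not flat or has a horizon other than center 0. We need three estimates.

*The entropy is small.* Cauchy–Schwarz gives $A\ge4d^2\ge16$. Pick a horizon, with weight $w$ and integer $k$, so that $B\ge1/w$. The remaining $|k_i|$ sum to at least $\max(|k|,4-|k|)$. If $|k|\ge2$, then $AB\ge4/[w^2(1-w)]\ge27$. If $|k|=1$, then $AB\ge9/[w(1-w)]\ge36$. Hence

$$
s^2=\frac{\rho^3c}{AB}\le\frac{\rho^3c}{27}\le\frac1{256}. \tag{B.4}
$$

*The NS energy is large.* We first show that $A\ge2|k_i|/w_i$ for every $i$. This is immediate if $|k_i|\ge2$.

If $|k_i|=1$, then $F_i$ vanishes at an integer $m$ with $|t_*-m|=w_i$. As in (B.1),

$$
w_i^2A=\sum_l\frac{F_l(m)^2}{w_l}-1 .
$$

If two or more of the $F_l(m)$ are nonzero, then $\sum_l|F_l(m)|\ge3$ and the right side is at least 8. Otherwise it equals $dw_i/(1-dw_i)$. In both cases it is at least $2w_i$, as required.

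It follows that $|\theta|\le c/2$. Now $u+v\ge\frac12+2\Delta$, where $\Delta=(2\rho-1)\kappa-\theta^2/4$. Using $\kappa\le c/16$ and $2\rho-1\ge-c$, we get

$$
u+v\ge\tfrac{15}{32}\quad(\rho\ge\tfrac12),\qquad u+v\ge\tfrac12-\tfrac14c^2\ge\tfrac14+\tfrac38\rho\quad(\rho<\tfrac12). \tag{B.5}
$$

*The momentum is large compared with $s^2$.* We claim that

$$
s^2/u\le\min\{\rho^2/8,\ 9/196\}. \tag{B.6}
$$

If the solution is not flat, then $T\ge8$, and

$$
T-\frac{n_i}{w_i}=\frac{n_i^2-n_i}{w_i}+\sum_{l\ne i}\frac{n_l^2}{w_l}-1>0 .
$$

So (B.1) gives $u\ge8\kappa\rho/c$. Since $B\ge1$, we have $s^2/u\le\rho^2c/8\le1/54$, which implies (B.6).

If the solution is flat, some horizon has $w_i\le q$. There are two subcases.

- If center 0 is smooth, then $B\ge1/q$, and (B.2) gives $u=\kappa\rho(2c+\rho q)/[c(1-q)]$.
- If center 0 is a horizon, then $B\ge1/[q(1-q)]$ and $\rho_0\le\rho q$. Hence (B.2) gives $u\ge\kappa\rho(2c+\rho q)/c$.

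In both subcases,

$$
\frac{s^2}{u}\le\frac{\rho^2c\,q(1-q)}{2c+\rho q}.
$$

Dropping $\rho q$ from the denominator bounds this by $\rho^2/8$. Using $2c+\rho q\ge\sqrt{8c\rho q}$ instead bounds it by $\sqrt{\rho^3c\,q(1-q)^2/8}\le1/\sqrt{512}<9/196$. This proves (B.6).

*The trial point.* Take $a'=0$ and $b'=s/\epsilon'$, where $\epsilon'=\frac3{14}$ if $\rho\ge\frac12$ and $\epsilon'=\rho/\sqrt8$ otherwise. Then $u'\le u$ by (B.6), and $u'<\frac1{10}<(1-\epsilon')^2$ by (B.4). In the two ranges of $\rho$, (B.4) gives respectively

$$
u'+v'\le\frac{49}{576}+\frac{75}{196}<\frac{15}{32},\qquad u'+v'\le\frac2{27}+\frac{\rho}{\sqrt2}<\frac14+\frac38\rho .
$$

By (B.5), $u'+v'<u+v$. This completes the list of equilibria.

## C General two-center solutions

Consider an admissible two-center solution with $s^2>\max(\Delta,0)$. If both $k_i$ vanished, the $n_i$ would have opposite signs, and $\mathcal Z$ would vanish where $V$ does. So we may label the centers I and II with $k_{\rm II}>0$.

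Use $F_{\rm II}$ as a new variable $t$. This rescales $\mathcal Z$, all the entropies and both sides of the bubble equation by one positive factor. After a transformation (3.3), the most general charges are

$$
\begin{aligned}
X_{\rm I}&=\bigl(1-t,\ -te,\ (1-t)x-tm\bigr),\\
X_{\rm II}&=\bigl(t,\ (1-t)\tilde e-tl,\ (1-t)(2\tilde e\cdot l-\tilde m)+t(\tilde x-l^2)\bigr),
\end{aligned}
$$

where $e,\tilde e,l$ are two-component vectors. The bubble equation gives

$$
R=2(Q_{\rm I}\cdot P_{\rm II}-P_{\rm I}\cdot Q_{\rm II})=l^2-x-\tilde x-2e\cdot\tilde e .
$$

With $r,\tilde r$ the distances to the two centers, we also have

$$
\begin{gathered}
\mathcal Z=\frac e{r^2}+\frac l{r\tilde r}+\frac{\tilde e}{\tilde r^2},\\
X_{\rm I}^2=(1-t)^2x-t(1-t)m+t^2e^2,\qquad X_{\rm II}^2=t^2\tilde x-t(1-t)\tilde m+(1-t)^2\tilde e^2,\\
2X_{\rm I}\cdot X_{\rm II}=(1-t)^2(2\tilde e\cdot l-\tilde m)+t^2(2e\cdot l-m)-Rt(1-t).
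\end{gathered}\tag{C.1}
$$

Thus $D_{\rm I}=e^2x-m^2/4$ and $D_{\rm II}=\tilde e^2\tilde x-\tilde m^2/4$. Fixing the CFT charges amounts to fixing

$$
e+l+\tilde e,\qquad x+\tilde e^2+2\tilde e\cdot l-\tilde m,\qquad\tilde x+e^2+2e\cdot l-m. \tag{C.2}
$$

These expressions are symmetric between the two centers.

*The components of $l$ are positive.* Admissibility makes the components of $e$ and $\tilde e$, and the forms $X_{\rm I}^2$ and $X_{\rm II}^2$, non-negative. Since $R>0$, we have $l^2>0$.

Suppose both components of $l$ were negative. Positivity of $\mathcal Z$ would then give $l^2<4|e||\tilde e|$. On the segment between the centers, $r/\tilde r$ takes all positive values and $1/r\le R/r^2$. There, $X(0)^2\ge0$ implies

$$
\tilde m-2\tilde e\cdot l\le2|\tilde e|\sqrt{x+R}.
$$

Hence $|l|\le\sqrt{\tilde x}+\sqrt{x+R}$, and so $l^2\le2(x+\tilde x+R)=2l^2-4e\cdot\tilde e$. This gives $l^2\ge4|e||\tilde e|$, a contradiction.

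*A maximum exists and has $R>0$.* The solution therefore lies in the compact set $\mathcal K$ defined by (C.2), by $R\ge0$, and by non-negativity of $e,\tilde e,l,X_{\rm I}^2,X_{\rm II}^2$. On $\mathcal K$,

$$
|m|\le2|e|\sqrt x\le2|e||l|\le2e\cdot l,\qquad\text{and likewise}\quad|\tilde m|\le2\tilde e\cdot l. \tag{C.3}
$$

Take a point of $\mathcal K$ that maximizes $\sqrt{D_{\rm I}}+\sqrt{D_{\rm II}}$. If it had $R=0$, then (C.1) and (C.3) would give $(X_{\rm I}+X_{\rm II})^2\ge X_{\rm I}^2+X_{\rm II}^2$ as binary quadratic forms. Minkowski's determinant inequality would then imply $s^2\le\Delta$, contrary to assumption. So $R>0$.

*Its centers are horizons or smooth.* By symmetry, assume $D_{\rm I}>0$. We can vary $e,\tilde e,\tilde x,\tilde m$ slightly and solve (C.2) for $l,x,m$.

If $\tilde e^2>0$, then $D_{\rm II}>0$. Otherwise, raising $\tilde x$ by $\delta$ would gain entropy of order $\sqrt\delta$ at a cost of order $\delta$.

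If $\tilde e^2=0$, say $\tilde e_2=0$, then $\tilde m=0$. Stationarity in $e_1$ gives $ml_2=2e_2x>0$, and so

$$
\frac{\partial D_{\rm I}}{\partial\tilde x}=-\frac m2<0,\qquad\frac{\partial D_{\rm I}}{\partial\tilde e_1}=-\frac{2e_2D_{\rm I}}{m}<0 .
$$

The maximum therefore has $\tilde x=0$ and $\tilde e=0$, which means that center II is smooth.

*It is admissible.* Positivity of $\mathcal Z$ is clear. By (C.1) and (C.3),

$$
r\tilde r\,X(t)^2\ge(1-t)^2\tilde r+t^2r+t(1-t)(r+\tilde r-R)\ge0,
$$

because $0\le r+\tilde r-R\le2\sqrt{r\tilde r}$.

The maximizer is thus an admissible solution whose entropy is stationary. It is an equilibrium with the same charges as the original solution and at least as much entropy.
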